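\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bn}{\mathbf n}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\D}{\mathcal D}
\newcommand{\rd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the magnetic Lieb--Thirring inequality
with linear growth in the field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Pauli operator is the Hamiltonian of an electron whose spin is coupled
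to a magnetic field. Erd\H os and Solovej bounded the sum of its negative
eigenvalues by an expression that is linear in the strength of the field.
We give an elementary proof of their inequality. Where the field is strong
and nearly constant, a state of low energy is spin polarized and therefore
carries a current. The continuity equation then keeps it from concentrating
in a thin slab across the field. This argument uses no derivative of the
field. It removes the hypotheses on the field direction, and it also gives
the local form of the inequality and the bound on the density of zero modes,
for every continuous field.
\end{abstract}

\noindent
{\it Running title:} Short proof of a magnetic Lieb--Thirring inequality

\section{Introduction}

\subsection{Lieb--Thirring inequalities for the Pauli operator}

The inequality of Lieb and Thirring \cite{LT} bounds the ground state energy
of noninteracting fermions by an integral of the potential. For electrons in
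a magnetic field $\bB=\nabla\times\bA$ this energy is the sum of the negative
eigenvalues $e_1(H)\le e_2(H)\le\dots$ of the Pauli operator
\[
   H=\D^2+V,\qquad \D:=\bsigma\cdot\bD,\qquad \bD:=-i\nabla+\bA ,
\]
on $L^2(\bR^3,\bC^2)$. Here $\bsigma=(\sigma^1,\sigma^2,\sigma^3)$ are the
Pauli matrices. A Landau level has a degeneracy proportional to $|\bB|$, so
one looks for a bound on $\sum_j|e_j(H)|$ that is linear in $|\bB|$ for
strong fields.

Erd\H os and Solovej proved two such bounds. The main theorem of
\cite{ES-opt} has the shorter proof, but it requires global control of five
derivatives of the direction of $\bB$. The theorem of \cite{ES-unif} depends
on the field only locally. Its proof is much longer and requires
$\bB\in C^4$.

We prove the main theorem of \cite{ES-opt}, without its hypotheses on the
direction, as Theorem \ref{thm:main}. It is a special case of a local
inequality for continuous fields, Theorem \ref{thm:local}, which also contains
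the inequality of \cite{ES-unif}. The proof occupies
Sections \ref{sec:org}--\ref{sec:dens} and a short appendix. Its only outside
ingredients are the spectral theorem, the variational principle and standard
facts about the Laplacian and Sobolev spaces.

\subsection{Earlier results and sources of the method}

Write $[V]_-=\max\{-V,0\}$. For a constant field, Lieb, Solovej and Yngvason
\cite{LSY} showed that
\begin{equation}\label{eq:LSY}
   \sum_j|e_j(H)|\le c\int|\bB|\,[V]_-^{3/2}+c\int[V]_-^{5/2}.
\end{equation}
This fails for variable fields. Erd\H os \cite{E} found that the pointwise
value of $|\bB|$ does not suffice. Moreover $\D$ can have zero modes
\cite{LY}, and these force a term linear in $[V]_-$ whose coefficient
dominates their density.

The general estimates of \cite{E,LLS,So,BFFGS,Sh} bound this density in effect
by $|\bB|^{3/2}$. With information on derivatives of the field, the exponent
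was lowered to $17/12$ in \cite{BFG}, to $5/4$ in \cite{ES-I}, and to $1$ in
\cite{ES-opt,ES-unif}. The examples of \cite{ES-ker} show that it cannot be
lowered further. We know of no later proof of the results of
\cite{ES-opt,ES-unif}.

Several parts of our argument are borrowed. The central role of the density
of low lying states, and the use of one lengthscale for both weak and slowly
varying fields, come from \cite{ES-opt,ES-unif}. The passage from this density
to the eigenvalue sum is Rumin's argument \cite{R1,R2}. The mean value
inequality in Section \ref{sec:dens} is a consequence of Kato's inequality
\cite{K2}.

The work closest to ours in strategy is that of Tsai \cite{T}. For Dirac
operators on a compact contact three-manifold with an adapted metric, he
proves a sup-norm bound on low lying states that is linear in the field. He
too shows that these states are polarized and do not concentrate on
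transversal discs, using the smooth splitting of the spinor bundle along the
Reeb field. Our replacement for that step is Lemma \ref{lem:slab}, a positive
commutator estimate in the tradition of Putnam and Kato \cite{P,K1}.
Commutator methods were applied to Dirac operators with a field of constant
direction in \cite{RT}. The point here is that the commutator with a function
of one Cartesian coordinate remains positive at low energy when the field is
merely close to a constant.

\section{Lieb--Thirring inequality with a fixed lengthscale}\label{sec:fixed}

Throughout, $\bB$ is continuous and $V\in L^1_{loc}$ is real. The operator
$\D^2$ is defined by closing the form $\|\D\psi\|^2$ on
$C_0^\infty(\bR^3,\bC^2)$, and $H$ is the form sum. We choose a gauge in which
$\bA$ is continuous and divergence free. Functions in the domain of $\D^2$
then belong to $H^2_{loc}$ and are continuous (Section \ref{sec:gauge}). From
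$[D_1,D_2]=-iB_3$ and its cyclic permutations we have the Lichnerowicz formula
\begin{equation}\label{eq:lich}
   \D^2=\bD^2+\bsigma\cdot\bB .
\end{equation}

For differentiable $\bB$ and $L>0$ put, as in \cite{ES-opt},
\[
   B_L^*(x):=\sup_{|y-x|\le L}|\bB(y)|+L\sup_{|y-x|\le L}|\nabla\bB(y)| .
\]

\begin{theorem}[Inequality with a fixed lengthscale]\label{thm:main}
Let $\bB$ be differentiable. For every $L>0$,
\[
   \sum_j|e_j(H)|\le c\Big(L^{-1}\int(B_L^*+L^{-2})[V]_-
   +\int B_L^*[V]_-^{3/2}+\int[V]_-^{5/2}\Big).
\]
\end{theorem}

Theorem 2.1 of \cite{ES-opt} is this statement under two further hypotheses:
$\bB$ vanishes nowhere, and $\bn=\bB/|\bB|$ satisfies
$\sum_{\gamma=1}^5\|\nabla^\gamma\bn\|_\infty^{1/\gamma}\le L^{-1}$.

Let $\Pi_\lambda$ be the spectral projection of $\D^2$ onto $[0,\lambda]$.
Its density is $\Pi_\lambda(x,x):=\sum_j|(\Pi_\lambda u_j)(x)|^2$, where
$\{u_j\}$ is any orthonormal basis of $L^2(\bR^3,\bC^2)$. The proof also gives
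Corollary 2.2 of \cite{ES-opt}, again without those hypotheses.

\begin{corollary}[Low lying states]\label{cor:main}
Let $\bB$ be differentiable, $L>0$, $\lambda\ge0$ and
$\lambda_*:=\max\{\lambda,L^{-2}\}$. Then
$\Pi_\lambda(x,x)\le c\lambda_*^{1/2}\max\{B_L^*(x),\lambda_*\}$ for all $x$.
\end{corollary}

{\it Convention.} Each occurrence of $c$ stands for some universal constant.
The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\bR^3)$.

\section{Lieb--Thirring inequality with a local lengthscale}\label{sec:local}

\begin{definition}[Oscillation lengthscale]
A number $\ell>0$ is {\bf admissible} at $x$ if
\begin{equation}\label{eq:adm}
   |\bB(y)-\bB(x)|\le\max\big\{\tfrac14|\bB(x)|,\ \ell^{-2}\big\}
   \qquad\text{whenever }|y-x|\le\ell .
\end{equation}
Let $\ell_\bB(x)\in(0,\infty]$ be the supremum of these numbers, and set
\[
   K(x):=\big(|\bB(x)|+\ell_\bB(x)^{-2}\big)\,\ell_\bB(x)^{-1}.
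\]
\end{definition}

All small $\ell$ are admissible at a given point. A given $\ell$ is admissible
on a closed set, so $K$ is measurable.

\begin{theorem}[Inequality with a local lengthscale]\label{thm:local}
For every continuous magnetic field,
\begin{equation}\label{eq:local}
   \sum_j|e_j(H)|\le c\Big(\int K[V]_-+\int|\bB|\,[V]_-^{3/2}
   +\int[V]_-^{5/2}\Big).
\end{equation}
\end{theorem}

\begin{corollary}[Low lying states, local form]\label{cor:local}
For all $x\in\bR^3$ and $\lambda\ge0$,
\begin{equation}\label{eq:rho}
   \Pi_\lambda(x,x)\le\rho(x,\lambda):=
   c\big(K(x)+|\bB(x)|\lambda^{1/2}+\lambda^{3/2}\big).
\end{equation}
In particular the density of zero modes is at most $cK(x)$.
\end{corollary}

{\it Remarks.} (i) For a constant field $K=0$, and we recover (\ref{eq:LSY}).

(ii) The inequality of \cite{ES-unif}, quoted as Theorem 3.2 in \cite{ES-opt},
is (\ref{eq:local}) with a lengthscale $L_c$ in place of $\ell_\bB$. The
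definition of $L_c$ implies that for $L<L_c(x)$, on the ball $|y-x|\le L$,
\[
   \text{either}\quad|\bB|\le L^{-2}\qquad\text{or}\quad
   |\bB(y)-\bB(x)|\le2|\bB(x)|\,|y-x|/L .
\]
In both cases $L/8$ is admissible. Hence $\ell_\bB\ge L_c/8$, and that
inequality follows from ours.

\medskip

We now describe how the proof differs from the earlier ones. Both of them
separate the motion along the curved field lines from the transversal motion.
In \cite{ES-opt} this is done with an adapted frame, an elliptic operator that
commutes with the derivative along $\bn$, and form estimates on $\D^6$. We
never follow the field lines.

Consider a normalized zero mode $u$ in a ball of radius $\ell$ where $\bB$ is
close to $(0,0,b)$, with $b$ large. A mean value inequality bounds $|u(0)|^2$
by $r^{-3}$ times the mass of $u$ in the ball of radius $r=b^{-1/2}$. Bounding
that mass by $1$ gives the old exponent $3/2$. But the current $u^*\bsigma u$
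is divergence free, as was already used in \cite{LY}. Since the spin points
mostly down, its third component is comparable to $-|u|^2$ on average. So the
mass is spread along the $x_3$-axis, and a slab of thickness $r$ holds only a
fraction $O(r/\ell)$ of it. This gives $|u(0)|^2\le cr^{-2}/\ell=cb/\ell$.
The next three sections carry this out for all low lying states.

\section{Organization of the proof}\label{sec:org}

All four statements follow from one pointwise estimate, which is proved in
Sections \ref{sec:slab} and \ref{sec:dens}.

\begin{proposition}\label{prop:main}
Let $\ell$ be admissible at $x$, let $\lambda\ge0$, and put
$k:=\lambda^{1/2}+\ell^{-1}$. Every $u$ in the range of $\Pi_\lambda$ satisfies
\[
   |u(x)|^2\le c\,k\,\big(|\bB(x)|+k^2\big)\,\|u\|^2 .
\]
\end{proposition}

\begin{proof}[Proof of Corollary \ref{cor:local}]
The number $\Pi_\lambda(x,x)$ is the squared Hilbert--Schmidt norm of the map
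$u\mapsto(\Pi_\lambda u)(x)\in\bC^2$. It is therefore at most twice the
squared operator norm, which Proposition \ref{prop:main} bounds. Use
$k^3\le4(\lambda^{3/2}+\ell^{-3})$ and let $\ell\to\ell_\bB(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We follow Rumin \cite{R1,R2}. Put $W=[V]_-$, and let $u_1,\dots,u_N$ be
orthonormal functions in the form domain of $\D^2$. Splitting
$u_j=\Pi_\lambda u_j+(1-\Pi_\lambda)u_j$ gives, for almost every $x$,
\begin{align*}
   W(x)|u_j(x)|^2&=\frac12\int_0^{2W(x)}|u_j(x)|^2\,\rd\lambda\\
   &\le\int_0^{2W(x)}|(\Pi_\lambda u_j)(x)|^2\,\rd\lambda
      +\int_0^\infty|((1-\Pi_\lambda)u_j)(x)|^2\,\rd\lambda .
\end{align*}
The integrands are jointly measurable, because $(\Pi_\lambda u_j)(x)$ is
continuous in $x$ and, by Proposition \ref{prop:main}, right continuous in
$\lambda$. By the spectral theorem the last term has $x$-integral
$\|\D u_j\|^2$. Summing over $j$ and using (\ref{eq:rho}), we get
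\begin{equation}\label{eq:rumin}
   \sum_{j=1}^N\int W|u_j|^2\le\sum_{j=1}^N\|\D u_j\|^2
   +\int_{\bR^3}\int_0^{2W(x)}\rho(x,\lambda)\,\rd\lambda\,\rd x .
\end{equation}
The double integral is bounded by the right side of (\ref{eq:local}), which we
may assume finite. With $N=1$ and $2W$ in place of $W$, (\ref{eq:rumin}) shows
that $W$ has relative form bound at most $1/2$, so $H$ is well defined. For
general $N$ it gives (\ref{eq:local}) by the variational principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Fix $x$ and put $M:=L^{-1}(B_L^*(x)+L^{-2})$. Since $|\bB(x)|\le B_L^*(x)$, it
suffices to show that $K(x)\le5M$. We may assume $M<\infty$. Let
\[
   \ell:=\max\Big\{\frac{|\bB(x)|}{4M},\ M^{-1/3}\Big\}.
\]
Then $\ell\le L$, so $|\bB(y)-\bB(x)|\le M\ell$ for $|y-x|\le\ell$. As $M\ell$
equals either $\frac14|\bB(x)|$ or $\ell^{-2}$, the length $\ell$ is
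admissible. Hence $K(x)\le|\bB(x)|\ell^{-1}+\ell^{-3}\le4M+M$.
\end{proof}

\section{Analysis of nearly constant fields}\label{sec:slab}

The following lemma is responsible for the linear dependence on the field.

\begin{lemma}[Mass in a slab]\label{lem:slab}
Let $b>0$. Suppose that $w\in H^1(\bR^3,\bC^2)$ has compact support, on which
$|\bB-(0,0,b)|\le b/4$. Then
\[
   \int_{|x_3|\le b^{-1/2}}|w|^2
   \le c\big(b^{-1/2}\|w\|\,\|\D w\|+b^{-1}\|\D w\|^2\big).
\]
\end{lemma}

\begin{proof}
Put $\kappa:=\frac14b^{1/2}$ and $\psi:=e^{-\kappa|x_3|}w$. Then
\begin{equation}\label{eq:a}
   \|\D\psi\|^2\le\big(\|\D w\|+\kappa\|\psi\|\big)^2
   \le2\|\D w\|^2+\tfrac b8\|\psi\|^2 .
\end{equation}

{\it Polarization.} We use the standard bound
$\|\bD\psi\|^2\ge\la\psi,B_3\psi\ra$, which follows from
\[
   0\le\|(D_1-iD_2)\psi\|^2=\|D_1\psi\|^2+\|D_2\psi\|^2-\la\psi,B_3\psi\ra .
\]
On the support of $\psi$ we have $B_3\ge\frac34b$ and
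$\bsigma\cdot\bB\ge b\sigma^3-\frac14b$. Thus (\ref{eq:lich}) gives
\begin{equation}\label{eq:b}
   \|\D\psi\|^2\ge\la\psi,(B_3+\bsigma\cdot\bB)\psi\ra
   \ge\tfrac b2\|\psi\|^2+b\la\psi,\sigma^3\psi\ra .
\end{equation}

{\it Current.} Let $F(x):=\int_0^{x_3}e^{-2\kappa|t|}\,\rd t$. Then
$|F|\le(2\kappa)^{-1}$ and $i[\D,F]=e^{-2\kappa|x_3|}\sigma^3$, so
\begin{equation}\label{eq:c}
   |\la\psi,\sigma^3\psi\ra|=|\la\D w,Fw\ra-\la Fw,\D w\ra|
   \le4b^{-1/2}\|w\|\,\|\D w\| .
\end{equation}

Inserting (\ref{eq:a}) and (\ref{eq:c}) into (\ref{eq:b}) yields
\[
   \tfrac38\,b\,\|\psi\|^2\le4b^{1/2}\|w\|\,\|\D w\|+2\|\D w\|^2 .
\]
Finally, $|w|^2\le e^{1/2}|\psi|^2$ on the slab.
\end{proof}

\section{Proof of the pointwise estimate}\label{sec:dens}

To pass from mass to pointwise values we use the following standard lemma.
Its proof is recalled in Section \ref{sec:mean}.

\begin{lemma}[Mean value inequality]\label{lem:mean}
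For $u\in H^2_{loc}(\bR^3,\bC^2)$ and $r>0$,
\[
   |u(0)|^2\le\int_{|y|<r}\big(r^{-3}|u|^2+r\,|\bD^2u|^2\big)\,\rd y .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $x=0$ and $\|u\|=1$, so that $\|\D u\|\le\lambda^{1/2}$ and
$\|\D^2u\|\le\lambda\le k^2$. Set
\[
   b:=|\bB(0)|,\qquad r:=(b+4k^2)^{-1/2}\le(2k)^{-1}\le\ell/2 .
\]
For $|y|\le r$, (\ref{eq:adm}) gives $|\bB|\le\frac54b+\ell^{-2}\le2r^{-2}$.
By (\ref{eq:lich}) we have $|\bD^2u|\le|\D^2u|+2r^{-2}|u|$ there.
Lemma \ref{lem:mean} and $2rk^4\le k^3$ now yield
\begin{equation}\label{eq:point}
   |u(0)|^2\le9r^{-3}\int_{|y|<r}|u|^2+k^3 .
\end{equation}

If $b\le4k^2$, then $r^{-3}\le ck^3$ and we are done.

If $b>4k^2$, then $\ell^{-2}<b/4$, so (\ref{eq:adm}) reads
$|\bB(y)-\bB(0)|\le b/4$ for $|y|\le\ell$. After a rotation of space and spin
we may assume $\bB(0)=(0,0,b)$. Let $w:=\chi u$, where $\chi$ equals $1$ for
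$|y|\le\ell/2$, equals $0$ for $|y|\ge\ell$, and is linear in $|y|$ in
between. Then $\|w\|\le1$ and $\|\D w\|\le\lambda^{1/2}+2\ell^{-1}\le2k$.
On the ball $|y|<r$ we have $w=u$ and $|y_3|\le b^{-1/2}$. Since
$r^{-2}\le2b$, Lemma \ref{lem:slab} gives
\[
   r^{-3}\int_{|y|<r}|u|^2\le c\,b^{3/2}\big(b^{-1/2}k+b^{-1}k^2\big)\le c\,bk .
\]
With (\ref{eq:point}) this proves the proposition.
\end{proof}

\appendix

\section{Proof of the standard facts}

\subsection{Proof of Lemma \ref{lem:mean}}\label{sec:mean}

Both sides are continuous in the $H^2$-norm on the ball, so we may take $u$
smooth. For $\varepsilon>0$ let $f:=(|u|^2+\varepsilon^2)^{1/2}$. Then
\[
   f\nabla f=\operatorname{Re}(u^*\,i\bD u),\qquad
   f\Delta f+|\nabla f|^2=|\bD u|^2-\operatorname{Re}(u^*\,\bD^2u).
\]
The first identity gives $|\nabla f|\le|\bD u|$. The second then gives Kato's
inequality $-\Delta f\le|\bD^2u|$. The Dirichlet Green function of the ball
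$|y|<s$ with pole at $0$ lies between $0$ and $(4\pi|y|)^{-1}$. Hence, for
$0<s<r$,
\[
   f(0)\le\frac1{4\pi s^2}\int_{|y|=s}f\,\rd S
   +\int_{|y|<r}\frac{|\bD^2u|}{4\pi|y|}\,\rd y .
\]
Average over $s$ with the weight $3s^2r^{-3}$, let $\varepsilon\to0$, and apply
the Schwarz inequality to both terms:
\[
   |u(0)|\le\Big(\frac3{4\pi r^3}\int_{|y|<r}|u|^2\Big)^{1/2}
   +\Big(\frac r{4\pi}\int_{|y|<r}|\bD^2u|^2\Big)^{1/2}.
\]
Squaring proves the lemma. \qed

\subsection{Gauge and regularity}\label{sec:gauge}

Given $\bA\in L^2_{loc}$ with continuous curl $\bB$, solve
$\Delta\varphi=-\operatorname{div}\bA$ with $\varphi\in H^1_{loc}$. Replacing
$\bA$ by $\bA+\nabla\varphi$ conjugates $H$ by a phase and changes none of our
statements. Now $\operatorname{div}\bA=0$ and $-\Delta\bA=\nabla\times\bB$.
So $\bA\in W^{1,p}_{loc}$ for all $p<\infty$, and $\bA$ is continuous. The
commutation relations and (\ref{eq:lich}) hold on $C_0^\infty$. As identities
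of quadratic forms they extend by density to compactly supported
$H^1$-functions.

If $u$ lies in the form domain of $\D^2$, then
$\bsigma\cdot\nabla u\in L^2_{loc}$, and hence $u\in H^1_{loc}$. If $u$ lies in
the operator domain, then
\[
   -\Delta u=\D^2u+2i\bA\cdot\nabla u-|\bA|^2u-\bsigma\cdot\bB\,u\in L^2_{loc}.
\]
Thus $u\in H^2_{loc}$, and $u$ is continuous by the Sobolev embedding.

\end{document}
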